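\documentclass[a4paper,12pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{Paths of arbitrary even length with equal-degree endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_L(n)$ be the largest size of an $n$-vertex graph in which no path of length $L$ has ends of equal degree. Chen, Liu and Zeng proved that the half graph is the unique extremal graph when $L\ge4$ is even and fixed and $n$ is even and large. We determine $p_L(n)$ exactly for every even $L$ with $4\le L<n$, once $n$ exceeds an absolute constant. For long paths the extremal graphs have at most four blocks, and the answer depends on the residue of $n$ modulo $L$. The transition is located exactly: the half graph on $2m$ vertices is extremal for length $2\ell$ if and only if $m\ge4\ell-4$.
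\end{abstract}

\section{Introduction}
The degrees of a graph with more than one vertex are never all different. How dense must the graph be before two vertices of the same degree are the ends of a path of prescribed length? Erd\H{o}s and Hajnal asked this for length three.

\begin{prob}[Erd\H{o}s and Hajnal \cite{E}]
Must a graph with $2m+1$ vertices and $m^2+m+1$ edges contain a path of length three whose ends have the same degree?
\end{prob}

Chen and Ma \cite{CM} gave a positive answer for $m\ge600$, and Liu and Zeng \cite{LZ1} settled the smaller orders. Chen and Ma also introduced the function $p_L(n)$, the largest number of edges in an $n$-vertex graph in which no path of length $L$ has ends of equal degree. They conjectured that $p_L(2m+1)=m^2+m$ for fixed odd $L\ge3$ and large $m$. This was proved by Liu and Zeng \cite{LZ2} for $L=5$ and by Zhao, Wang and Lu \cite{ZWL} for $L\ge7$. For even lengths, the following problem was posed.

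\begin{prob}[Chen and Ma \cite{CM}]
Find $p_{2\ell}(2m)$ for every $\ell$ and all large $m$.
\end{prob}

The \emph{half graph} $H_m$ has vertices $u_1,\dots,u_m,v_1,\dots,v_m$ and edges $u_iv_j$ for $i\ge j$. It is extremal for $\ell=1$ \cite{CM}. (The connected graphs allowed when $\ell=1$ are the highly irregular graphs of \cite{Al}; for odd order see \cite{MM}.) Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron and Taraz \cite{At} proved that $p_L(n)\le(1/4+o(1))n^2$ for fixed $L\ge6$, and asked whether the right constant for even $L$ is $1/8$. Both questions are answered for fixed lengths by the next theorem.

\begin{thm}[Chen, Liu and Zeng \cite{CLZ}]\label{old}
If $\ell\ge2$ is fixed and $m$ is large in terms of $\ell$, then $p_{2\ell}(2m)=\binom{m+1}2$, and $H_m$ is the only extremal graph.
\end{thm}

This cannot hold for all $\ell$. Disjoint cliques of order $2\ell$ contain no path of length $2\ell$, and they beat the half graph when $2\ell$ is well above a quarter of the order. They are usually not extremal either, because cliques of \emph{different} orders can be glued at a vertex at no risk. In this paper we determine $p_{2\ell}(n)$ for all $\ell\ge2$ at once.

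Let $J_n=H_{n/2}$ for even $n$. For odd $n$, let $J_n$ be $H_{(n-1)/2}$ with a new leaf attached to a vertex of maximum degree. Its size $h(n)$ is $n(n+2)/8$ for even $n$ and $(n^2+7)/8$ for odd $n$. Throughout we write
\[
L=2\ell,\qquad n=kL+r\quad(0\le r<L),\qquad f_0=k\tbinom L2+\tbinom r2,
\]
\[
f_1=k\tbinom L2+\tbinom{r+1}2,\qquad f_2=k\tbinom L2+\tbinom{r+3}2-L+1,\qquad f_3=k\tbinom L2+\tbinom{r+6}2-3L+4.
\]
Call $g\in\{1,2,3\}$ \emph{feasible} if $g\le k$ and $r+\binom{g+1}2\le L-g$. For $g=1,2,3$ the last condition reads $r\le L-2$, $r\le L-5$ and $r\le L-9$, respectively.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that the following hold for all $n\ge n_0$ and all even $L=2\ell$ with $4\le L<n$.
\begin{enumerate}[label=(\alph*)]
\item If $n\ge4L-6$ or $n=4L-8$, then $p_L(n)=h(n)$. The graph $J_n$ is the only extremal graph, except when $n=4L-5$.
\item If $n\in\{2L-1,3L-1\}$, then $p_L(n)=(k+1)\binom L2-\ell$. If $n=3L-4$, then $p_L(n)=3\binom L2-5\ell+4$.
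\item In all other cases, $p_L(n)=\max\{f_g: g\text{ is feasible}\}$.
\end{enumerate}
In (b) and (c) we have $p_L(n)>h(n)$. Every extremal graph other than $J_n$ has at most four blocks, each with at most $L$ vertices.
\end{thm}

In particular, for $m$ larger than an absolute constant, the conclusion of Theorem~\ref{old} holds exactly when $m\ge4\ell-4$. We do not compute $n_0$.

The proof does not use Theorem~\ref{old}, but it borrows three ideas from \cite{CLZ}: growing paths inside a subgraph of large minimum degree, charging a vertex of large degree to a repeated degree in its neighborhood, and separating the neighborhoods of the two sides. The pigeonhole argument behind Lemma~\ref{one} is the one used for length two in \cite{Al,CM}. For long paths we use \L uczak's method of connected matchings \cite{Lu}, followed by an exact analysis of the blocks.

\medskip
\noindent\textbf{Notation}. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$ in $G$. For $S\subseteq V(G)$, let $N(S)=\bigcup_{v\in S}N(v)$ and $\vol(S)=\sum_{v\in S}d(v)$, and let $e(S)$ be the number of edges inside $S$. Two vertices are \emph{linked} if they are the ends of a path of length $L$. A graph is \emph{admissible} if linked vertices always have different degrees. A \emph{block} is a maximal $2$-connected subgraph or a bridge, and we identify it with its vertex set.

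\section{Preliminary lemmas}
We use Menger's theorem and the following four results. Let $\ex(n)$ be the largest size of an $n$-vertex graph with no path of length $L$.

\begin{thm}[Faudree and Schelp \cite{FS}]\label{FS}
If $n=kL+r$ with $0\le r<L$, then $\ex(n)=k\binom L2+\binom r2$.
\end{thm}

\begin{thm}[Ore \cite{O}]\label{Ore}
In a graph with $m$ vertices and minimum degree at least $(m+1)/2$, any two vertices are the ends of a Hamilton path.
\end{thm}

\begin{thm}[Tutte--Berge formula, see \cite{LP}]\label{TB}
A graph $\Gamma$ with matching number $\nu$ has a vertex set $T$ with $|T|+\sum_C\lfloor|C|/2\rfloor=\nu$, where $C$ runs over the components of $\Gamma-T$.
\end{thm}

\begin{thm}[Regularity lemma, degree form, see \cite{KS}]\label{reg}
For every $\varepsilon>0$ there is $M$ with the following property. For every $n$-vertex graph $G$ and $\xi\in[0,1]$, there are a partition $V_0,V_1,\dots,V_p$ of $V(G)$ with $p\le M$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_p|\le\lceil\varepsilon n\rceil$, and a spanning subgraph $G'$ with $d_{G'}(v)>d_G(v)-(\xi+\varepsilon)n$ for all $v$. In $G'$ the clusters $V_1,\dots,V_p$ are independent, and every pair of them is $\varepsilon$-regular with density $0$ or greater than $\xi$.
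\end{thm}

\begin{lem}\label{lower}
Let $n$ be large. Then $p_L(n)\ge\max\{h(n),f_0\}$ and $p_L(n)\ge f_g$ for every feasible $g$. The values in Theorem~\ref{main}(b) are also lower bounds. In cases (b) and (c) we have $p_L(n)>h(n)$, and for $n=4L-5$ we have $f_2=h(n)$.
\end{lem}
\begin{proof}
In $J_n$, two vertices of equal degree lie on opposite sides or are leaves with the same neighbor. So $J_n$ is admissible.

A graph is also admissible if its blocks have at most $L$ vertices and any two vertices of equal degree in one component share a block. This covers the following graphs.
\begin{itemize}
\item For $f_0$, take $k$ copies of $K_L$ and one $K_r$.
\item For $f_g$, glue cliques of the distinct orders $L,L-1,\dots,L-g+1$ and $r+\binom{g+1}2$ at one vertex, and add $k-g$ disjoint copies of $K_L$.
\item For $n=2L-1$, glue $K_L$ at one vertex to $K_L$ minus a perfect matching. For $n=3L-1$, add a disjoint $K_L$.
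\item For $n=3L-4$, delete $\ell-1$ disjoint edges from $K_L$. Glue $K_L$ and $K_{L-2}$ to the two vertices not covered by these edges.
\end{itemize}
If $n\le3L$, then $f_0\ge n^2/6-n/2>h(n)$. If $n=4L-s>3L$ with $s\ge9$, then
\[
f_3-h(n)\ge f_3-\tfrac{n(n+2)}8=\tbinom{s-5}2+4-\tfrac{s(s-2)}8>0.
\]
Finally, $f_2=h(n)+4$ for $n=4L-7$, and $f_2=h(n)$ for $n=4L-5$.
\end{proof}

\begin{lem}\label{core}
Let $G$ have $n$ vertices and let $U\subseteq V(G)$ satisfy $\vol(U)\ge16\ell n$. Then some $x\in U$ has the following property. For every $0\le j\le\ell$ and every set $F$ of at most four other vertices, a path of length $2j$ starts at $x$, ends in $U$ and avoids $F$.
\end{lem}
\begin{proof}
At least $8\ell n$ edges meet $U$. A random choice gives $U_1\subseteq U$ with at least $4\ell n\ge(L+4)n$ edges between $U_1$ and its complement. This bipartite graph has a subgraph of minimum degree at least $L+4$. Take $x\in U_1$ in that subgraph and build the path greedily.
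\end{proof}

\section{Proof of main result}
By Lemma~\ref{lower}, it is enough to prove that for large $n$ every extremal graph $G\not\cong J_n$ satisfies the following.
\begin{itemize}
\item[$(*)$] We have $n\le4L-9$ or $n\in\{4L-7,4L-5\}$. The size of $G$ is at most the value stated in Theorem~\ref{main}, and $G$ has at most four blocks, each of order at most $L$.
\end{itemize}
Suppose there is a sequence of counterexamples $(n,\ell,G)$ with $n\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices, and we pass to subsequences freely. In particular, $L/n$ tends to a limit $\lambda$. Write $V=V(G)$. Note that $e(G)$ is at least each of the bounds in Lemma~\ref{lower}.

\subsection{Sets with many distinct degrees}
A set $S$ of $m\ge n/5$ vertices is \emph{full} if all but $o(n)$ of the integers $1,\dots,m$ are degrees of vertices of $S$. A full set is \emph{flexible} if
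\begin{enumerate}[label=(F\arabic*)]
\item $m\ge4\ell-o(n)$, and all but $o(n)$ vertices of $G$ have degree at most $m+o(n)$;
\item for some constant $\eta>0$ and every $i\le\ell+\eta n$, at least $i-o(n)$ vertices of $G$ have at most $i+o(n)$ non-neighbors in $S$.
\end{enumerate}
A \emph{hub} of $S$ is a vertex with $o(n)$ non-neighbors in $S$. By (F2), we can choose any bounded number of hubs.

\begin{lem}\label{flex}
Let $S$ be flexible, and let $z\ne z'$ each have $\Omega(n)$ neighbors in $S$. Let $F$ be a bounded set of other vertices. For $2\le j\le\ell$, some $z$--$z'$ path of length $2j$ avoids $F$. In particular, $d(z)\ne d(z')$.
\end{lem}
\begin{proof}
All vertices below are chosen distinct and outside $F\cup\{z,z'\}$. For $j=2$, join $z$ and $z'$ to a hub through common neighbors. For $j\ge3$, take hubs $w_1,w_2$, a common neighbor of $z,w_1$ and a common neighbor of $z',w_2$. Then use (F2) to choose $w_3,\dots,w_{j-1}$, where $w_i$ has at most $i+o(n)$ non-neighbors in $S$.

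Join consecutive terms of $w_1,w_3,w_4,\dots,w_{j-1},w_2$ through common neighbors, treating the pairs in decreasing order of their larger index $i$. Such a pair has at least $m-2i-o(n)$ common neighbors, and at most $\ell+(\ell-i)+O(1)$ vertices are already taken. Since $m-3\ell=\Omega(n)$, a choice is always available.
\end{proof}

For $j=1$ the path exists whenever $z,z'$ have more than $|F|$ common neighbors, for instance when one of them is a hub.

Given a flexible set $S$ of size $m$ and a constant $0<\gamma\le1/20$, call a vertex \emph{high} if its degree is at least $m-\gamma n$. Let $X(S)$ be the set of high vertices with at least $\gamma n$ neighbors in $S$. By Lemma~\ref{flex}, their degrees are distinct.

\begin{lem}\label{charge}
Let $X$ be $X(S)$ with at most one vertex removed, and suppose that the high vertices of $N(X)$ have distinct degrees. Then there is $v\in X$ with $|N(v)\triangle S|=o(n)$ whose neighbors have distinct degrees. Moreover, every $z$ in $C=\{z\in X:d(z)>d(v)\}$ has two neighbors $x_z,y_z$ of a common degree $a_z$, such that
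\begin{enumerate}[label=(\alph*)]
\item $1\le a_z<m-\gamma n$, and no neighbor of $v$ has degree $a_z$;
\item $a_z\ne a_{z'}$ if $z\ne z'$ are both adjacent to $v$ or have at least three common neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z\ne z'$ in $X$ have three common neighbors or a high common neighbor. We claim that
\begin{equation}\label{couple}
d(x)\ne d(y)\quad\text{for all distinct }x\in N(z),\ y\in N(z').
\end{equation}
Otherwise $x,y$ are not high, so they differ from $z,z'$. Some $z$--$z'$ path of length $L-2$ avoids them, by Lemma~\ref{flex} if $\ell\ge3$ and through a common neighbor if $\ell=2$. So $x,y$ are linked, a contradiction.

Say that $z\in X$ \emph{repeats} $a$ if two neighbors of $z$ have degree $a$. Then $a<m-\gamma n$, and for $z,z'$ as above, no neighbor of $z'$ has degree $a$.

Fix two hubs in $X$, and let $S_0$ be the set of their common neighbors in $S$. Let $M$ be the set of integers in $[1,m]$ that are not degrees of vertices of $S_0$, so $|M|=o(n)$. Every $z\in X$ has $\Omega(n)$ common neighbors with each hub, so all values it repeats lie in $M$. Any two vertices with at most $\gamma n$ non-neighbors in $S$ have at least $n/10$ common neighbors. Hence at most $|M|$ such vertices of $X$ repeat a value. By (F2), some vertex of $X$ of degree at least $m-o(n)$ repeats no value.

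Let $v$ have the largest degree among the vertices of $X$ that repeat no value. By \eqref{couple}, the degree of each vertex of $N(v)\setminus S_0$ lies in $M$ or exceeds $m$. These degrees are distinct, so (F1) gives $|N(v)\setminus S_0|=o(n)$. Thus $|N(v)\triangle S|=o(n)$. Each $z\in C$ repeats a value $a_z$ and has $\Omega(n)$ common neighbors with $v$. Now (a) and (b) follow from \eqref{couple}.
\end{proof}

\begin{lem}\label{one}
If $S$ is flexible, then some high vertex outside $X(S)$ has a neighbor in $X(S)$.
\end{lem}
\begin{proof}
Otherwise Lemma~\ref{charge} applies with $X=X(S)$. Assign the value $a_z$ to each $z\in N(v)\cap C$, and assign to every other neighbor of $v$ its own degree. This gives $d(v)$ distinct integers in $[1,d(v)-1]$, which is impossible.
\end{proof}

\begin{lem}\label{closed}
Let $\lambda>0$. There is no flexible set $S$ of size $m\ge n/2-o(n)$ in which every vertex has $o(n)$ neighbors outside $S$.
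\end{lem}
\begin{proof}
Suppose $S$ is such a set, and take $\gamma=1/100$ and $X=X(S)$. Since $S$ is full, a vertex with $\Omega(n)$ neighbors in $S$ has $\Omega(n)$ neighbors with the same property. So Lemma~\ref{flex} holds for \emph{all} lengths from $4$ to $L$. Below, dots denote a path given by that lemma, chosen so that the total length is $L$.

Let $Z_0$ be the set of high vertices outside $X$, and let $Z=Z_0\cap N(X)$. By Lemma~\ref{one}, $Z\ne\emptyset$. Each vertex of $Z_0$ has more than $m-2\gamma n$ neighbors outside $S$. Hence $m\le0.51n$ and $L\le0.26n$, and any two vertices of $Z_0$ have at least $0.45n$ common neighbors outside $S$. Also, the degrees in $Z_0$ lie in an interval of length $0.03n$. If $|Z_0|>n/5$, then two vertices of $Z_0$ have equal degree, and they are linked greedily through $\ell-1$ further vertices of $Z_0$. So $|Z_0|\le n/5$. As $|X\setminus S|=o(n)$, each vertex of $Z$ has $\Omega(n)$ neighbors outside $S$ that are not high.

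Suppose $z_1c_1,z_2c_2$ are disjoint edges with $z_i\in Z$ and $c_i\in X$. Consider the common neighbors of $z_1,z_2$ outside $S\cup\{c_1,c_2\}$. Any two of them, $x$ and $x'$, are linked by $xz_1c_1\dots c_2z_2x'$. Each is also linked by $xz_1c_1\dots y$ to every $y\in S\setminus\{c_1\}$ of degree at least $\gamma n$. By fullness and (F1), there are at most $\gamma n+o(n)$ of them, a contradiction.

So the edges between $Z$ and $X$ form a star. Fix $z_0\in Z$. If $N(Z)\cap X$ is a single vertex $u$, put $X^-=X\setminus\{u\}$. Otherwise $Z=\{z_0\}$, and we put $u=z_0$ and $X^-=X$. In both cases the high vertices of $N(X^-)$ lie in $X^-\cup\{u\}$, and for each $z\in X^-$ the vertex $z_0$ has a neighbor $c_z\in X\setminus\{z\}$. The path $z_0c_z\dots z$ shows that $d(z_0)\ne d(z)$. Thus the degrees in $X^-\cup\{u\}$ are distinct, and Lemma~\ref{charge} applies to $X^-$.

Choose $x\in N(z_0)\setminus N(v)$ that is not high. If $z\in X^-$ and $y\in N(z)\setminus\{x\}$ is not high, then $xz_0c_z\dots zy$ links $x$ and $y$. So $d(x)$ differs from every $a_z$ and from every degree in $N(v)$. Assign values to $N(v)$ as in Lemma~\ref{one}, except that $u$ receives $d(x)$ if $u\in N(v)$. Again we get $d(v)$ distinct integers in $[1,d(v)-1]$.
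\end{proof}

\begin{lem}\label{two}
There are no two disjoint flexible sets $S,S'$ of size $n/2+o(n)$.
\end{lem}
\begin{proof}
We show that such sets force $G\cong J_n$. We may assume $|S|=|S'|=m$. Take $\gamma=1/20$, $X=X(S)$ and $X'=X(S')$. Let $Y$ and $Y'$ consist of the vertices with at least $0.3n$ neighbors in $S$ and in $S'$, respectively.

\medskip\noindent\textbf{Step 1.} \emph{No vertex $z$ has $\Omega(n)$ neighbors in both $S$ and $S'$.}
Otherwise take a hub $w\ne z$ of $S$. By fullness there are $x\in N(w)\cap S$ and $y\in N(z)\cap S'$ of equal degree outside $\{w,z\}$. A $w$--$z$ path of length $L-2$ links them.

It follows that each vertex of degree at least $0.31n$ lies in exactly one of $Y,Y'$. The high vertices form $X\cup X'$, with $X\subseteq Y$ and $X'\subseteq Y'$. Each vertex of $X$ has at most $n/20+o(n)$ non-neighbors in $S$.

\medskip\noindent\textbf{Step 2.} \emph{$N(Y)\cap N(Y')=\emptyset$.}
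Suppose $c$ is adjacent to $z\in Y$ and $z'\in Y'$. Let $w=z$ if $\ell=2$, and otherwise let $w\notin\{c,z,z'\}$ be a hub of $S$. Each of $N(w)\cap S$ and $N(z')\cap S'$ realizes at least $0.3n-o(n)$ degrees in $[1,m]$. So they contain vertices $x,y$ of equal degree outside $\{c,w,z,z'\}$. These are linked by $xw\dots zcz'y$, where $w\dots z$ has length $L-4$.

\medskip\noindent\textbf{Step 3.} \emph{Each vertex of $X$ has $\Omega(n)$ neighbors in $Y'$ and none in $Y$, and symmetrically for $X'$.}
The set $S$ has $0.19n-o(n)$ vertices of degree at least $0.31n$. So $|S\cap Y|\ge0.09n$ or $|S\cap Y'|\ge0.09n$. In the first case each vertex of $X$ has a neighbor in $Y$, hence none in $Y'$, contrary to Lemma~\ref{one}. In the second case the claim follows from Step~2.

\medskip\noindent\textbf{Step 4.} \emph{There is no path $xczz'y$ with $z\in X$, $z'\in X'$ and $d(x)=d(y)$.}
This is clear for $\ell=2$. For $\ell\ge3$, replace $zz'$ by an edge from $z$ to a new vertex of $Y'$, followed by a path of length $L-4$ to $z'$. This path exists by Lemma~\ref{flex}, or for $\ell=3$ because two vertices of $Y'$ have $\Omega(n)$ common neighbors.

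\medskip
By Step 3, the high vertices of $N(X)$ lie in $X'$, and vice versa. So Lemma~\ref{charge} gives $v,C$ for $X$ and $v',C'$ for $X'$. Put
\[
A=N(v)\cup\{x_z:z\in C\},\qquad A'=N(v')\cup\{x_z:z\in C'\}.
\]
These sets are disjoint by Step 2. The $d(v)+|C|$ vertices of $A$ have distinct positive degrees, and those of degree above $d(v')$ lie in $C'$. Hence $|A|\le d(v')+|C'|=|A'|$. By symmetry $|A|=|A'|=:\mu$. So $A$ consists of $C'$ and one vertex of each degree $1,\dots,d(v')$, the last being $v'$. The same holds for $A'$ with $C$ and $v$. Since the vertices $x_z$ are not high, $C\cup\{v\}\subseteq N(v')$.

Let $W=V\setminus(A\cup A')$ and $q=|W|=n-2\mu=o(n)$. The vertices $y_z$ with $z\in C\cup C'$ are distinct and lie in $W$, so $|C|+|C'|\le q$. For $z\in C$ we have $N(z)\subseteq A\cup W$, so $d(z)\le\mu+q$. Therefore $\vol(A')\le\binom{\mu+1}2+2q^2$, and likewise for $A$.

Every $w\in W$ has degree less than $0.31n$. Otherwise, say $w\in Y$. Since $w\notin C$, we have $d(w)\le d(v)$, so some $y\in A'$ has degree $d(w)$. By Step 3, $y\notin Y'$. So $y\in Y$, contrary to Lemma~\ref{flex}. We conclude that
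\[
\mu(\mu+1)+2\mu\lfloor q/2\rfloor\le2h(n)\le2e(G)\le\mu(\mu+1)+q(0.31n+4q).
\]
As $\lfloor q/2\rfloor\ge q/3$ for $q\ge2$, this gives $q\le1$. By symmetry assume $C'=\emptyset$. Then $A'=N(v')$, and the degrees in $A$ are $1,\dots,\mu$.

The set $A\cup W$ is independent. Indeed, suppose $xc$ is an edge with $c\in A$ and $x\in A\cup W$. Neither end is $v'$, and $c$ has a neighbor $z\in C\cup\{v\}$. By Step 2, $x\notin X'$, so $x$ is not high. Take $y\in A'$ with $d(y)=d(x)$. Then $xczv'y$ contradicts Step 4. Consequently
\[
\vol(A')=\tbinom{\mu+1}2+\vol(W)+2e(A').
\]
If $C=\emptyset$, then $\vol(W)=e(A')=0$, and $e(G)\ge h(n)$ forces $W=\emptyset$. If $C=\{z\}$, then $W=\{y_z\}$ and $\vol(A')=\binom\mu2+d(z)\le\binom{\mu+1}2+1$. So $y_z$ is a leaf, $d(z)=\mu+1$ and $e(A')=0$.

In both cases $G-W$ is bipartite with degrees $1,\dots,\mu$ on each side. Such a graph is $H_\mu$: delete a vertex of degree $\mu$ together with the leaf on the other side, and use induction. Hence $G\cong J_n$.
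\end{proof}

\subsection{Short paths}
\begin{lem}\label{short}
We have $\lambda>0$.
\end{lem}
\begin{proof}
Suppose $\ell=o(n)$. For a vertex $z$, let $R(z)$ be the set of neighbors of $z$ whose degree occurs at least twice in $N(z)$. Then $\vol(R(z))<16\ell n$. Otherwise take $x\in R(z)$ from Lemma~\ref{core} and $y\in N(z)\setminus\{x\}$ of the same degree. A path of length $L-2$ from $x$ to $R(z)$ avoiding $y,z$ extends through $z$ to $y$.

Lemma~\ref{core}, applied to a common neighborhood, also gives the following.
\begin{itemize}
\item[$(\dagger)$] If $z\ne z'$ have $\Omega(n)$ common neighbors in a full set, then they are joined by paths of lengths $L-2$ and $L$ avoiding any two other given vertices.
\end{itemize}

Put $\varepsilon=\sqrt{\ell/n}$. Counting vertices of degree at least $\varepsilon n$ and below $\varepsilon n$ separately gives $\sum_z|R(z)|\le16\ell n/\varepsilon+\varepsilon n^2=o(n^2)$. So all but $o(n)$ vertices $z$ have $|R(z)|=o(n)$; call these \emph{typical}. Let $v$ be a typical vertex of largest degree $m$, and let $S=N(v)$. All but $o(n)$ vertices have degree at most $m$. Hence $m\ge n/4-o(n)$, the set $S$ is full, and
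\begin{equation}\label{volN}
\vol(N(z))\le m^2/2+o(n^2)\quad\text{for every }z\in V.
\end{equation}

A typical vertex $z$ cannot have $\Omega(n)$ neighbors both inside and outside $S$. Otherwise some $x\in S$ and $y\in N(z)\setminus S$, outside $\{v,z\}$, have equal degree, and $(\dagger)$ for $v,z$ links them.

Suppose that, for some constant $\gamma\in(0,1/20]$, every vertex of degree at least $m-\gamma n$ has at least $\gamma n$ neighbors in $S$. Then the typical vertices of $S$ of degree at least $m-\gamma n$ have $o(n)$ neighbors outside $S$. So $S$ is flexible and $X(S)$ contains all high vertices, contrary to Lemma~\ref{one}.

Hence some vertex $z$ of degree at least $m-o(n)$ has $o(n)$ neighbors in $S$. Put $S'=N(z)\setminus S$. By \eqref{volN},
\[
n^2/4\le2e(G)\le m^2+(n-2m)m+o(n^2).
\]
So $m=n/2+o(n)$, $|S'|=m+o(n)$ and $\vol(S')=m^2/2+o(n^2)$. Since $\vol(R(z))=o(n^2)$, the set $S'$ is full.

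For $i\le m/3$ there are now $2i-o(n)$ typical vertices of degree at least $m-i$. Each has all but $o(n)$ of its neighbors in $S$, or all but $o(n)$ in $S'$. By $(\dagger)$, two of the same kind have different degrees. So each kind has at most $i+1$ members, and hence at least $i-o(n)$. Thus $S$ and $S'$ are flexible, contrary to Lemma~\ref{two}.
\end{proof}

\subsection{Long paths}
Apply Theorem~\ref{reg} with $\xi=\varepsilon^{1/3}$, where $\varepsilon\to0$ so slowly that $p\le\log n$. Let $q$ be the cluster size. Let $\Gamma$ be the graph on the clusters whose edges are the pairs of positive density in $G'$. The next lemma is a standard use of connected matchings \cite{Lu}.

\begin{lem}\label{walk}
Suppose a component of $\Gamma$ has a matching whose clusters contain $L+\Omega(n)$ vertices. After discarding at most $\varepsilon q$ vertices from each of its clusters, any two remaining vertices are linked whenever their clusters are joined by an even walk.
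\end{lem}
\begin{proof}
For each cluster $U$ fix a neighbor $U^*$ in $\Gamma$, and discard the vertices of $U$ with fewer than $(\xi-\varepsilon)q$ neighbors in $U^*$. Let $x,y$ be vertices as in the statement. Their clusters are joined by an even walk of length $O(\log^2n)$ that uses all matching edges and whose first and last steps use the fixed neighbors. Going back and forth along matching edges, extend it to a walk $U_0U_1\dots U_L$ that visits each cluster at most $(1-2\xi)q$ times.

Reserve $y$ and a set $R$ of $\lceil2\varepsilon q\rceil$ neighbors of $y$ in $U_{L-1}\setminus\{x\}$. Starting with $x_0=x$, choose a path $x_0\dots x_{L-2}$ with $x_i\in U_i$. Each cluster always has at least $\xi q$ free vertices, meaning unused and unreserved ones. By regularity, all but $\varepsilon q$ vertices of $U_i$ have at least $\xi^2q/2$ free neighbors in $U_{i+1}$. As $\xi^2q/2>\varepsilon q$, we can choose each $x_i$ with $i<L-2$ to have this property, and choose $x_{L-2}$ to have a neighbor in $R$. This completes the path.
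\end{proof}

\begin{lem}\label{structure}
There are $\theta\to0$ with $\theta^2n\to\infty$ and disjoint sets $Q_1,\dots,Q_t$, $t\le4$, covering all but $\theta^2n$ vertices. Every vertex of $Q_i$ has at most $\theta^2n$ neighbors outside $Q_i$. Each $Q_i$ is of one of the following kinds, and it is large if $i<t$.
\begin{itemize}
\item \emph{Large}: $\bigl||Q_i|-L\bigr|\le\theta^2n$, and each of its vertices has at most $\theta^2n$ non-neighbors in $Q_i$.
\item \emph{Small}: the same, but with $\Omega(n)\le|Q_i|\le L-\Omega(n)$.
\item \emph{Split}: $Q_i$ is partitioned into $T$ and $I$, with $\bigl||T|-\ell\bigr|\le\theta^2n$ and $|I|=aL+o(n)$ for some $a\in\{1,2,3\}$. Each vertex of $T$ has at most $\theta^2n$ non-neighbors in $Q_i$. Each vertex of $I$ has at most $\theta^2n$ non-neighbors in $T$ and at most $\theta^2n$ neighbors in $I$.
\end{itemize}
\end{lem}
\begin{proof}
Let $W_1,W_2,\dots$ be the subsets of $V$ corresponding to the components of $\Gamma$, in decreasing order of size. Each vertex of $W_i$ has $o(n)$ neighbors outside $W_i$. We may assume that $|W_i|/n\to m_i$ and $e(W_i)/n^2\to e_i$, and that a maximum matching of the $i$th component covers $(\nu_i+o(1))n$ vertices of $G$. The sets after the $i$th span at most $n^2/i$ edges, so $e(G)/n^2\to\sum e_i$. We ignore indices with $m_i=0$.

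For $x\ge0$ with residue $\rho\in[0,\lambda)$ modulo $\lambda$, put $\phi(x)=\lambda x/2-\rho(\lambda-\rho)/2$. This is the normalized size of the clique union in Theorem~\ref{FS}, so $\sum e_i\ge\max\{1/8,\phi(1)\}$. There are three types of components.

\medskip\noindent\textbf{Type 1.} \emph{$\nu_i>\lambda$ and the component is not bipartite.}
By Lemma~\ref{walk}, all but $o(n)$ vertices of $W_i$ have distinct degrees, and these are at most $|W_i|+o(n)$. So $e_i=m_i^2/4$. If $m_i\ge\max\{1/2,2\lambda\}$, then $W_i$ is flexible, contrary to Lemma~\ref{closed}. Hence $m_i<\max\{1/2,2\lambda\}$.

\medskip\noindent\textbf{Type 2.} \emph{$\nu_i>\lambda$ and the component is bipartite.}
On each side all but $o(n)$ vertices have distinct degrees, bounded by the size of the other side plus $o(n)$. So the sides have the same size up to $o(n)$, and $e_i=m_i^2/8$. If $m_i=1$ and $\lambda\le1/4$, then both sides are flexible, contrary to Lemma~\ref{two}. Hence $m_i<1$ or $\lambda>1/4$.

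\medskip\noindent\textbf{Type 3.} \emph{$\nu_i\le\lambda$.}
If $m_i\le\lambda$, then $e_i\le m_i^2/2=\phi(m_i)$. If $m_i>\lambda$, let the clusters of the set given by Theorem~\ref{TB} contain $(\tau+o(1))n$ vertices. Then $0\le\tau\le\lambda/2$ and
\[
e_i\le\tau m_i-\tau^2/2+(\lambda-2\tau)^2/2.
\]
The right side is strictly convex in $\tau$. Its end values are $\lambda^2/2<\phi(m_i)$ and $\lambda m_i/2-\lambda^2/8\le\phi(m_i)$. So $e_i\le\phi(m_i)$, and equality requires $\tau=\lambda/2$ and $m_i\equiv\lambda/2\pmod\lambda$.

\medskip
If $\lambda<1/4$, then $e_i<m_i/8$ in all three types, a contradiction. So $\lambda\ge1/4$. By the Cauchy--Schwarz inequality, $\phi(x)>x^2/4$ for $0<x<2\lambda$ and $\phi(x)>x^2/8$ for $0<x<4\lambda$. Hence $e_i<\phi(m_i)$ in Types 1 and 2.

The function $\phi$ is continuous and strictly increasing. It satisfies $\phi(x+y)\ge\phi(x)+\phi(y)$, with equality only if $x$ or $y$ is a multiple of $\lambda$. Since $\sum e_i\ge\phi(1)$, we get $\sum m_i=1$ and $e_i=\phi(m_i)$ for all $i$, and at most one $m_i$ is not a multiple of $\lambda$.

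Thus all components have Type 3, and there are at most four. If $m_i\le\lambda$, then $W_i$ misses $o(n^2)$ edges. Otherwise $G[W_i]$ differs in $o(n^2)$ edges from the join of a clique of order $\ell+o(n)$ and an independent set. Discarding $o(n)$ vertices and relabeling gives the sets $Q_i$.
\end{proof}

\subsection{The blocks}
If $Q_i$ is large or small, let $B_i$ be the set of vertices with at least $\theta n$ neighbors in $Q_i$. If $Q_t$ is split, let $T^*$ be the set of vertices with at least $\theta n$ neighbors in $I$. Let $I^*$ be the set of other vertices with at least $\theta n$ neighbors in $T$, and put $B_t=T^*\cup I^*$.

Write $b_i=|B_i|$. Then $B_i$ contains $Q_i$ and misses the other sets $Q_{i'}$, so $|B_i\setminus Q_i|\le\theta^2n$. The graph $G[B_i]$ is $2$-connected, so it lies in a block $\widehat B_i$. We call $B_i$ large, small or split according to $Q_i$. A vertex of $B_i$ is \emph{inner} if all its neighbors lie in $B_i$. A \emph{detour} of $B_i$ is a path with both ends in $B_i$ and with nonempty interior outside $B_i$.

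\begin{lem}\label{ham}
Let $B_i$ be large, and let $P_0,\dots,P_p$, with $1\le p=O(\theta^2n)$, be disjoint detours or single vertices of $B_i$. Let $\Omega(n)\le a\le b_i$. These paths can be joined inside $B_i$ into one path that starts with $P_0$, ends with $P_p$ and has exactly $a$ vertices in $B_i$.
\end{lem}
\begin{proof}
Insert each unused vertex of $B_i\setminus Q_i$ into the list as a further path. Join all consecutive paths, except the last two, greedily by paths of length four through $Q_i$. This uses $O(\theta^2n)$ vertices, while every end has at least $\theta n$ neighbors in $Q_i$.

Choose distinct unused neighbors $x,y\in Q_i$ of the two ends still to be joined. Then choose a set of unused vertices of $Q_i$ that contains $x,y$ and brings the total to $a$. This set has size $\Omega(n)$, so by Theorem~\ref{Ore} it spans a Hamilton path from $x$ to $y$.
\end{proof}

\begin{lem}\label{blocks}
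The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $B_i$ is large and $O(\theta^2n)$ disjoint detours of $B_i$ have $c\le\ell$ interior vertices in total, then $b_i+c\le L$. In particular, $b_i\le L$.
\item The blocks $\widehat B_1,\dots,\widehat B_t$ are distinct.
\item Inner vertices of two different large sets in one component of $G$ have different degrees.
\item If $B_t$ is split, then $e(B_t)\le(\ell-1)b_t-\binom\ell2+o(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The degrees in $Q_i$ take $o(n)$ values, so two vertices of $Q_i$ off the detours have equal degree. If $b_i+c>L$, then Lemma~\ref{ham} with $a=L+1-c$ links them.

(b) Suppose $\widehat B_i=\widehat B_{i'}$ with $i<i'$, so $B_i$ is large. Take two disjoint $B_i$--$B_{i'}$ paths, possibly trivial, of least total length. They are induced, so they have $o(n)$ vertices in each large or small set and in $T$. Neither has four vertices in $I$, since an unused common neighbor in $T$ would give a shortcut. So both have length $o(n)$.

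Greedily join their ends in $B_{i'}$ by a path whose interior lies in $Q_{i'}$ and has between $\Omega(n)$ and $\ell/2$ vertices. In the split case, all but $O(1)$ of these are taken in $T$. The result is a detour of $B_i$ that contradicts (a).

(c) As in (b), a shortest path between the two sets has length $o(n)$, and its ends are not inner. The sets share at most one vertex. By Lemma~\ref{ham}, we can extend this path by $\ell+o(n)$ vertices in each set to a path of length $L$ between the given vertices.

(d) Write $|T^*|=\ell-j$, so $j\le\theta^2n$. We claim that $j\ge1$ and that $G[I^*]$ has no matching of size $2j$. Suppose not. If $j\le0$, keep only $\ell$ vertices of $T^*$, set $j=0$ and use the empty matching. Choose $x,y\in I$ of equal degree off the matching.

Join each of $x,y$ to a vertex of $T$. Extend each matching edge at both ends to $T$. Extend each vertex of $T^*\setminus T$ in two directions through $I$ to $T$. This can be done disjointly, since it involves $O(\theta^2n)$ vertices. Join these paths and the other kept vertices of $T$ through common neighbors in $I$, starting at $x$ and ending at $y$. The resulting path has $(\ell-j)+(\ell-j+1)+2j=L+1$ vertices, a contradiction.

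Since $G[I^*]$ has maximum degree at most $2\theta n$, the claim gives $e(I^*)\le8\theta nj$. Hence
\[
e(B_t)\le(\ell-j)b_t-\tbinom{\ell-j+1}2+8\theta nj.
\]
For $1\le j\le\theta^2n$, the right side is largest at $j=1$.
\end{proof}

Let the sets $B_i$ lie in $t-g$ components of $G$, and let $G$ have $c_0$ other components. The sum of $|B|-1$ over all blocks $B$ is $n$ minus the number of components. Therefore
\begin{equation}\label{D}
D:=n+g-\sum_ib_i=\sum_i|\widehat B_i\setminus B_i|+\sum_{\text{other blocks }B}(|B|-1)+c_0 .
\end{equation}
Thus $0\le D=o(n)$. If $D=0$, then $B_1,\dots,B_t$ are exactly the blocks of $G$. Each vertex of $\widehat B_i\setminus B_i$ has $o(n)$ neighbors in $\widehat B_i$, so
\begin{equation}\label{total}
e(G)\le\sum_ie(B_i)+o(n)D .
\end{equation}

\subsection{Counting the edges}
We now prove $(*)$, which is the desired contradiction. For large $B_i$ put $j_i=L-b_i$, so $0\le j_i\le\theta^2n$.

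\medskip\noindent\textbf{Case 1.} \emph{All sets are large and $n\ge tL$.}

Here $k=t$ and $r=o(n)$. With $j=\sum j_i$ we have $D=r+g+j$. By Lemma~\ref{blocks}(a), $\widehat B_i=B_i$ if $j_i=0$. The same lemma shows that at most $j_i$ vertices of $\widehat B_i\setminus B_i$ have $2j_i+2$ or more neighbors in $B_i$. So $o(n)j_i$ edges join $B_i$ to $\widehat B_i\setminus B_i$. By \eqref{D}, the sets $\widehat B_i\setminus B_i$ and the other blocks span at most $\binom{D+1}2$ edges in total. Hence
\[
f_1\le e(G)\le\sum_ie(B_i)+\tbinom{r+1}2+o(n)(g+j).
\]
Since $\sum e(B_i)\le k\binom L2-(L-o(n))j$, we get $j=0$.

Now only cut vertices fail to be inner, and there are $o(n)$ of them. If $g\ge1$, then by Lemma~\ref{blocks}(c) some $B_i$ has no inner vertex of degree $L-1$. It then misses $\ell-o(n)$ edges, a contradiction. So $g=0$, $D=r$ and $e(G)=f_1$. By \eqref{D}, there is at most one further block, and its order is $r+1$. For $k=4$ we would have $f_1<h(n)$, so $k\le3$ and $(*)$ holds.

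\medskip
In the remaining cases $r=\Omega(n)$. If $B_t$ is split, then $k\ge t$ and $r=\ell+o(n)$. Otherwise $t=k+1$, and we take $B_t$ to be a smallest set.

We first bound $D$. We have $e(B_i)\le\ex(b_i)+o(n)$ for all $i$. In the split case this follows from Lemma~\ref{blocks}(d), because the join of $K_{\ell-1}$ and an independent set has no path of length $L$. By \eqref{total},
\[
\ex(n)\le e(G)\le\ex(n+g-D)+o(n)(1+D).
\]
If $D>g$, then Theorem~\ref{FS} gives $\ex(n)-\ex(n+g-D)\ge(D-g)(r-D)$, a contradiction. So $D\le3$.

For large $B_i$, let $c_i$ be the number of its vertices that are not inner. Then $c_i=o(n)$, and $c_i\le g$ if $D=0$. Let $L-1-\delta_i$ be the largest degree of an inner vertex, and put $u_i=\delta_i-j_i\ge0$. Every inner vertex misses at least $u_i$ other vertices of $B_i$, so
\begin{equation}\label{miss}
e(B_i)\le\tbinom{L-j_i}2-\tfrac12u_i(L-j_i-c_i).
\end{equation}
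By Lemma~\ref{blocks}(c), the $\delta_i$ are distinct within each component. Put $j'=\sum_{i<t}j_i$ and $u'=\sum_{i<t}u_i$. Two of $B_1,\dots,B_{t-1}$ share a component if $g=2$, and three do if $g=3$. Hence
\begin{equation}\label{cost}
j'+u'\ge\tbinom g2 .
\end{equation}
If no set is split, moving a vertex from the smallest set to another increases $\sum\binom{b_i}2$. When $u'=0$, such moves lower $j_1,\dots,j_k$ to $0,\dots,0,1,\dots,g-1$ in some order. Therefore
\begin{equation}\label{convex}
e(G)\le f_g\quad\text{if no set is split and }D=u'=0 .
\end{equation}

\medskip\noindent\textbf{Case 2.} \emph{$B_t$ is split.}

Here $b_t=n-(t-1)L+g+j'-D$. By \eqref{total}, \eqref{miss} and Lemma~\ref{blocks}(d),
\[
e(G)\le(t-1)\tbinom L2+(\ell-1)\bigl(n-(t-1)L\bigr)-\tbinom\ell2+\ell g-(\ell-o(n))(j'+u')+o(n).
\]
Now use \eqref{cost}, $g-\binom g2\le1$, $(\ell-1)L=\binom L2-\ell$ and $k\ge t$. We obtain
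\[
e(G)\le k\tbinom L2+(\ell-1)r-\tbinom\ell2+o(n)=f_1-\tfrac12\bigl((r-\ell)^2+3r-\ell\bigr)+o(n)<f_1,
\]
a contradiction.

\medskip\noindent\textbf{Case 3.} \emph{No set is split and $s:=L-r\ge9$.}

All of $1,\dots,k$ are feasible, and $f_i=f_0+ri-s\binom i2+O(1)$. Put $j''=\min\{j',\binom g2\}$, so that $j''+u'\ge\binom g2$. We have $b_t=r+g+j'-D$. Moving vertices as above lowers $j'$ to $j''$, and so
\begin{equation}\label{first}
e(G)\le f_0+r(g-D)-sj''-(\ell-o(n))u'+o(n).
\end{equation}
If $r\ge\ell+\Omega(n)$, the right side is at most $f_g-rD-\Omega(n)u'+o(n)$. Hence $D=u'=0$, and \eqref{convex} gives $(*)$.

If $r\le\ell+o(n)$, comparing \eqref{first} with $e(G)\ge f_1$ gives
\[
g-1-D\ge j''+u'\ge\tbinom g2 .
\]
So $D=0$, $g\in\{1,2\}$ and $j''+u'=g-1$. If $u'=0$, use \eqref{convex}. Otherwise $g=2$, $u'=1$ and $j'=0$. Then \eqref{miss} gives
\[
e(G)\le k\tbinom L2-(\ell-1)+\tbinom{r+2}2=\tfrac12(f_1+f_2),
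\]
and $(*)$ holds again.

\medskip\noindent\textbf{Case 4.} \emph{No set is split and $n=tL-s$ with $1\le s\le8$.}

All sets are large, $2\le t\le4$, and $\sum j_i=s-g+D$. Put $u=\sum u_i$ and write $e(G)=t\binom L2-sL+\kappa$. Distinctness within components gives $\sum\delta_i\ge\sigma_g$. Here $\sigma_0=0$, $\sigma_1=1$ and $\sigma_3=6$, while $\sigma_2=3$ for $t=3$ and $\sigma_2=2$ for $t=4$. Hence $u+D\ge\max\{0,\sigma_g+g-s\}$. By \eqref{total} and \eqref{miss},
\[
\kappa\le(2g-2D-u)\ell+o(n)(1+u),\qquad 2g-2D-u\le\beta_g-D,
\]
where $\beta_g=\min\{2g,\,g+s-\sigma_g\}$. Explicitly, $\beta_0=0$, $\beta_1=\min\{2,s\}$ and $\beta_3=s-3$, while $\beta_2=\min\{4,s-1\}$ for $t=3$ and $\beta_2=\min\{4,s\}$ for $t=4$.

On the other hand, Lemma~\ref{lower} gives $\kappa\ge\beta\ell-O(1)$ with the following $\beta$. The last row comes from $J_n$.
\[
\begin{array}{c|cccccccc}
s&1&2&3&4&5&6&7&8\\\hline
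t=2&1&2&2&2&2&2&2&2\\
t=3&1&2&2&3&4&4&4&4\\
t=4&4&6&4&6&4&6&4&6
\end{array}
\]
For $t=4$ and $s\notin\{5,7\}$, the entry exceeds every $\beta_g$, a contradiction. In all other cases it equals $\max_{g<t}\beta_g$. Hence $D=0$, $\beta_g=\beta$ and $u=2g-\beta$.

If $u=0$, then $g$ is feasible and $n$ does not fall under Theorem~\ref{main}(b). So \eqref{convex} gives $(*)$; recall that $f_2=h(n)$ for $n=4L-5$.

If $u>0$, then $\sum\delta_i=\sigma_g$. In each of the four cases listed below, this forces the nonzero $\delta_i$ to be $1,\dots,g$. Summing \eqref{miss} gives
\[
\kappa\le\beta\ell+\tfrac12\sum_i\bigl(\delta_i(\delta_i+1)-u_i(\delta_i+1-c_i)\bigr),
\]
where $c_i\le g$, $u_i\le\delta_i$, and $\kappa$ is an integer.
\begin{itemize}
\item $t\in\{2,3\}$, $s=1$, $g=1$, $u=1$. Then $\kappa\le\ell+\frac12$, so $e(G)\le t\binom L2-\ell$.
\item $t=3$, $s=3$, $g=2$, $u=2$. The set with $\delta_i=2$ has $u_i\ge1$. So $\kappa\le2\ell+\frac72$, which gives $e(G)\le f_1$.
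\item $t=3$, $s=4$, $g=2$, $u=1$. Then $\kappa\le3\ell+4$, so $e(G)\le3\binom L2-5\ell+4$.
\item $t=4$, $s=7$, $g=3$, $u=2$. Then $\kappa\le4\ell+10+\frac u2=4\ell+11$, so $e(G)\le f_2$.
\end{itemize}
In each case $(*)$ holds. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
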